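\documentclass[notitlepage]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sq}{\mathbin{\square}}

\title{Path and cycle decompositions of the hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Q^d$ be the binary hypercube of even dimension $d$. Erde conjectured in 2014 that the edges of $Q^d$ can be partitioned into paths of length $\ell$ whenever $\ell<2^d$ and $\ell$ divides the number of edges. We prove this conjecture for every even $d$, together with its analogue for cycles. We also show that, for large even $d$, the lengths of the paths may be prescribed individually, provided that none exceeds $(1-\eps)2^d$.
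\end{abstract}

\section{Introduction}

A \emph{decomposition} of a graph is a partition of its edge set into subgraphs. Decompositions into paths and cycles are among the oldest objects of design theory, and the basic question about them is whether the obvious necessary conditions are sufficient. For complete graphs the answer is known to be positive. Tarsi~\cite{T83} dealt with paths of equal length, Bryant~\cite{B10} with paths of arbitrary lengths, and Bryant, Horsley and Pettersson~\cite{BHP14} with cycles of arbitrary lengths.

The same question has a long history for the \emph{hypercube} $Q^d$, the graph on $\{0,1\}^d$ in which two vertices are adjacent when they differ in exactly one coordinate. Ringel~\cite{R55} decomposed $Q^d$ into Hamilton cycles when $d\ge2$ is a power of two, and the work of Aubert and Schneider~\cite{AS82} gives such a decomposition for every even $d$ (see also~\cite{ABS90}). El-Zanati and Vanden Eynden~\cite{EV98} extended this to all cycle lengths that are powers of two. At the other end of the scale, Fink~\cite{F90} and Ramras~\cite{R91} showed that every tree with $d$ edges decomposes $Q^d$, and Horak, \v{S}ir\'a\v{n} and Wallis~\cite{HSW96} did the same for the cycle with $d$ edges when $d\ge4$ is even.

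For odd $d$, Erde~\cite{E14} and, independently, Anick and Ramras~\cite{AR15} proved that $Q^d$ decomposes into paths of length $\ell$ exactly when $\ell\le d$ and $\ell$ divides $d2^{d-1}$, the number of edges. For even $d$ the degrees no longer force the paths to be short, and Erde~\cite{E14} conjectured that every divisor $\ell<2^d$ of $d2^{d-1}$ is possible. Tapadia, Waphare and Borse~\cite{TWB19} verified this for certain lengths below $d^2$. To our knowledge, the strongest result so far is due to Axenovich, Offner and Tompkins~\cite{AOT21}. They obtained decompositions into cycles of certain lengths up to $2^{d+1}/d$, and deduced the conjecture for $\ell\le 2^d/d$.

Our first result settles Erde's conjecture.

\begin{thm}\label{thm:paths}
Let $d$ be even. Then $Q^d$ decomposes into paths of length $\ell$ if and only if $\ell<2^d$ and $\ell$ divides $d2^{d-1}$.
\end{thm}

We obtain it from a complete solution of the corresponding problem for cycles.

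\begin{thm}\label{thm:cycles}
Let $d$ be even. Then $Q^d$ decomposes into cycles of length $\ell$ if and only if $\ell$ is even, $4\le\ell\le2^d$ and $\ell$ divides $d2^{d-1}$.
\end{thm}

Neither statement requires $d$ to be large. Since a graph with odd degrees has no decomposition into cycles, these theorems and~\cite{AR15,E14} determine all paths and all cycles that decompose a hypercube. In high dimension, our method also gives an asymptotic analogue of Bryant's theorem.

\begin{thm}\label{thm:mixed}
For every $\eps\in(0,1)$ there is $d_0$ such that the following holds for all even $d\ge d_0$. If $\ell_1,\dots,\ell_s\le(1-\eps)2^d$ are positive integers with sum $d2^{d-1}$, then $Q^d$ decomposes into $s$ paths of lengths $\ell_1,\dots,\ell_s$.
\end{thm}

One step of the proofs resembles an idea from the work of Anastos, Diskin, Erde, Kang, Krivelevich and Lichev~\cite{ADEKKL25} on cycle lengths in the percolated hypercube. They first build a cycle that is too short, and then reach the exact length by replacing edges with detours through a neighbouring subcube set aside for this purpose. We use such detours to \emph{consume} edges. We string together Hamilton paths in parallel copies of a subgraph, and then add so many detours that, up to translation, every remaining edge between the copies is used exactly once. The translates of the resulting trail form the decomposition. Generating decompositions by a group action is a classical technique, used for hypercubes in~\cite{F90,MR15,R91}. The reduction to products of cycles is also standard, and the marked sets in Lemma~\ref{l:extend} play a role similar to that of the representing sets in~\cite{AOT21}.

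Two questions remain. We do not know whether the bound $(1-\eps)2^d$ in Theorem~\ref{thm:mixed} can be replaced by $2^d-1$. It would also be interesting to decide which lists of unequal cycle lengths can be realised.

\paragraph{Structure of the paper.}
Section~\ref{s:prelim} fixes notation and collects auxiliary results. We prove Theorems~\ref{thm:paths} and~\ref{thm:cycles} in Section~\ref{s:equal}, and Theorem~\ref{thm:mixed} in Section~\ref{s:mixed}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $[n]=\{1,\dots,n\}$. The \emph{length} of a path, cycle or trail is its number of edges. The Cartesian product of graphs $G$ and $H$ is denoted by $G\sq H$. For $M\ge4$, let $C_M^b$ be the product of $b$ cycles of length $M$. Its vertex set is $\Z_M^b$, and its edges \emph{in direction $j$} are the pairs $\{z,z+e_j\}$, where $e_j$ is the $j$-th unit vector. Thus $Q^{2b}\cong C_4^b$.

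In $G\sq C_M^b$, we call $V(G)\times\{z\}$ the \emph{row} $z$ and $\{x\}\times\Z_M^b$ the \emph{column} $x$. Edges inside columns are \emph{vertical}. The group $\Z_M^b$ acts on the second coordinate by translation, and we write $H+z$ for the translate of a subgraph $H$ by $z$. This action is free on edges. There is one orbit for each edge of $G$, and one orbit for each pair consisting of a column and a direction.

A \emph{chain} in $G$ is a sequence of paths $W_1,\dots,W_p$ decomposing $G$, where $W_i$ runs from $y_{i-1}$ to $y_i$, the vertices $y_1,\dots,y_p$ are distinct, and $y_0=y_p$. The vertices $y_i$ are the \emph{junctions} of the chain. Cutting one of the paths at a vertex that is not a junction produces another chain.

\subsection{Auxiliary results}
We rely on one result from the literature.

\begin{theorem}[El-Zanati and Vanden Eynden~\cite{EV98}]\label{thm:EV}
Let $a\ge2$, and let $M$ and $V$ be powers of two with $M\ge4$ and $4\le V\le M^a$. Then $C_M^a$ decomposes into $a$ spanning $2$-regular subgraphs all of whose cycles have length $V$.
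\end{theorem}

In particular, $C_M^a$ and all hypercubes of even dimension decompose into Hamilton cycles. The theorem also lets us pass from a hypercube to a product of any admissible number of cycles.

\begin{lemma}\label{l:tori}
Let $d=2qt$ and $M=4^t$, and let $V$ be a power of two with $4\le V\le M$. Then $Q^d$ decomposes into copies of $C_V\sq C_M^{q-1}$.
\end{lemma}
\begin{proof}
The case $t=1$ is trivial. Otherwise, regard $Q^d$ as a product of $q$ copies of $C_4^t$. By Theorem~\ref{thm:EV}, we may decompose each copy into $t$ two-factors, using cycles of length $V$ in the first copy and Hamilton cycles in the others. For $i\in[t]$, the product of the $i$-th two-factors is a vertex-disjoint union of copies of $C_V\sq C_M^{q-1}$. These $t$ products decompose $Q^d$.
\end{proof}

Next, we find a path that meets every member of a given two-factorisation.

\begin{lemma}\label{l:rainbow}
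Let $G$ be a subgraph of a hypercube which is decomposed into $a\ge2$ two-factors. Then these can be numbered $H_1,\dots,H_a$ so that $G$ contains a path $x_{-1}x_0x_1\dots x_a$ with $x_{-1}x_0\in H_1$ and $x_{i-1}x_i\in H_i$ for all $i\in[a]$.
\end{lemma}
\begin{proof}
Choose the numbering and the vertex $x_0$ uniformly at random. For $i=1,\dots,a$, let $x_i$ be a uniformly random neighbour of $x_{i-1}$ in $H_i$. Let $x_{-1}$ be the neighbour of $x_0$ in $H_1$ other than $x_1$. This walk never backtracks, so if it is not a path, then some $L$ consecutive edges form a cycle, with $L\ge4$ even.

For each fixed numbering, every $x_i$ is uniformly distributed. Hence the probability $p_L$ that $x_i\dots x_{i+L}$ is a cycle is the same for all $0\le i\le a-L$. Let $p_L'$ be the corresponding probability for $i=-1$, which is defined when $L\le a+1$.

A path with two edges lies in at most one $4$-cycle of the hypercube. Conditioning on the first two edges therefore gives, whenever these quantities are defined,
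\[
(a-3)p_4\le\frac{a-3}{4(a-2)(a-3)}\le\frac18
\qquad\text{and}\qquad
p_4'\le\frac1{4(a-1)(a-2)}\le\frac18.
\]

Now let $L\ge6$, and condition on the first $L-4$ of the $L$ edges. Let $g\ge4$ be the number of two-factors not yet used, so $g=a-L+4$ for $p_L$ and $g=a-L+5$ for $p_L'$. There are $16g(g-1)(g-2)(g-3)$ equally likely choices for the last four edges. To close a cycle, they must form a path between two given vertices in a $2g$-regular subgraph of the hypercube.

There are at most $12g$ such paths. Indeed, if the two vertices are at distance four, there are at most $24$. If they are at distance two, then the path changes the two coordinates in which they differ, in one of two orders. It also changes a third coordinate twice, at steps $\{1,3\}$, $\{1,4\}$ or $\{2,4\}$. This coordinate belongs to the first or last edge, so it can be chosen in at most $2g$ ways.

For $p_L$ there are $a-L+1=g-3$ starting indices. Altogether, the walk fails to be a path with probability at most
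\[
\frac18+\frac18+\sum_{g\ge4}\frac{3}{4(g-1)(g-2)}+\sum_{g\ge4}\frac{3}{4(g-1)(g-2)(g-3)}=\frac14+\frac38+\frac3{16}<1.\qedhere
\]
\end{proof}

Suppose that the two-factors in Lemma~\ref{l:rainbow} are Hamilton cycles. Put $R=x_ax_{a-1}\dots x_0$, and let $P_i=H_i-x_{i-1}x_i$, which is a Hamilton path from $x_{i-1}$ to $x_i$. Then $R,P_1,\dots,P_a$ is a chain with junctions $x_0,\dots,x_a$, and we call it a \emph{standard chain}. Note that $P_1$ begins with the edge $x_0x_{-1}$, and that $x_{-1}\notin V(R)$.

Finally, we need a periodic Hamilton cycle in $C_M^b$ that visits all directions early.

\begin{lemma}\label{l:base}
Let $M\ge4$ be even and $b\ge1$. Then $C_M^b$ has a Hamilton cycle $z_0z_1z_2\dots$, indexed modulo $M^b$, with the following properties.
\begin{enumerate}[\upshape(\alph*)]
\item\label{i:period} $z_{i+KM^{b-1}}=z_i+Ke_b$ for every $i$ and every even $K$.
\item\label{i:start} $z_1-z_0=e_1$, and $z_{2j}-z_{2j-1}=e_j$ for every $j\in[b]$.
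\end{enumerate}
\end{lemma}
\begin{proof}
For $b=1$, take $z_i=i$. For $b\ge2$, we first show by induction that $C_M^i$ has a Hamilton path whose last $2i+1$ steps are
\[e_1,e_1,e_1,\ e_2,e_2,\ \dots,\ e_i,e_i.\]
This is clear for $i=1$. Given such a path $u_1\dots u_h$ in $C_M^i$, traverse it in the layers $M-1,M-2,\dots,3$ of $C_M^i\sq C_M$, in alternating directions and so as to finish at $(u_1,3)$. Then continue along
\[
(u_1,2),\dots,(u_{h-1},2),\ (u_{h-1},1),\dots,(u_1,1),\ (u_1,0),\dots,(u_h,0),\ (u_h,1),(u_h,2).
\]
This is the required path in $C_M^{i+1}$.

Now traverse the path for $i=b-1$ in the layers $0,1,\dots,M-1$ of $C_M^{b-1}\sq C_M$, forwards in even layers and backwards in odd layers. Take a step $e_b$ after each layer. The result is a Hamilton cycle satisfying~\ref{i:period}. To obtain~\ref{i:start}, let $z_0$ be the vertex $2b-1$ steps before the end of the path in layer $0$.
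\end{proof}

\section{Proofs of Theorems~\ref{thm:paths} and~\ref{thm:cycles}}\label{s:equal}

The conditions in both theorems are clearly necessary. We prove their sufficiency first for cycles and then for paths.

Write $\ell=qV$, where $q$ is odd and $V$ is a power of two. If $q=1$, then Theorem~\ref{thm:cycles} follows from Theorem~\ref{thm:EV} (and is trivial for $d=2$), while Theorem~\ref{thm:paths} follows by cutting Hamilton cycles. So assume that $q\ge3$. Since $q$ divides $d/2$, we may set
\[t=\frac d{2q}\qquad\text{and}\qquad M=4^t,\qquad\text{so that}\qquad M^q=2^d.\]
For cycles we have $2\le V<2^d/q$, and we treat three ranges separately:
\begin{itemize}
\item (Very short cycles) $V=2$;
\item (Short cycles) $4\le V\le 2^{d-q+1}$;
\item (Long cycles) $2^{d-q+1}\le V<2^d/q$.
\end{itemize}

\paragraph{Finding very short and short cycles.}
Here we add one factor of the product at a time. An \emph{$(L,V)$-system} in a graph $X$ is a decomposition of $X$ into cycles of length $L$, with $V$ vertices \emph{marked} on each cycle, such that the marked sets partition $V(X)$.

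\begin{lemma}\label{l:extend}
Let $V$ be even, let $m\ge4$ be a power of two, and suppose that $X$ has an $(L,V)$-system. Then $X\sq C_m$ has an $(r(L+V),rV)$-system for $r=1$. If $V\ge m$, the same holds for every power of two $r\le m/2$.
\end{lemma}
\begin{proof}
Put $\theta=0$ if $r=1$, and $\theta=m/r$ otherwise. Then $\theta$ is even, is at most $V$, and has order $r$ in $\Z_m$.

Fix a cycle $C$ of the system, and give its marked vertices signs $\pm1$ with sum $\theta$. Starting in row $0$, go once around $C$, and before leaving each marked vertex take a vertical step with the corresponding sign. This gives a trail $T$ of length $L+V$ from some vertex $(x,0)$ to $(x,\theta)$.

Apart from its final vertex, $T$ has at most two vertices in each column, and any two lie in consecutive rows. As $\theta$ is even, these rows are distinct modulo the subgroup $\langle\theta\rangle$. Hence $T,T+\theta,\dots,T+(r-1)\theta$ join up into a cycle of length $r(L+V)$. In this way the $m$ translates of $T$ form $m/r$ cycles. Together, they use every copy of an edge of $C$ once, and every vertical edge in the marked columns of $C$ once.

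In each of these columns, mark the first vertex of $T$, and mark the corresponding vertices on the translates of $T$. Doing this for every $C$ gives the required system.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles} for very short cycles]
The unit squares of $C_4^2$ whose lower left corner $(i,j)$ has $i+j$ even decompose $C_4^2$. Marking $(i,j)$ and $(i+1,j)$ on each of them gives a $(4,2)$-system. Applying Lemma~\ref{l:extend} $q-2$ times, with $m=4$ and $r=1$, gives a $(2q,2)$-system in $C_4^q\cong Q^{2q}$. Finally, $Q^d$ decomposes into copies of $Q^{2q}$, as one sees by splitting the coordinates into $t$ groups.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cycles} for short cycles]
Let $V_0=\min\{V,M\}$. The cycle $C_{V_0}$, with all vertices marked, is a $(V_0,V_0)$-system. Since $V\le M(M/2)^{q-1}$, we can write $V=V_0r_1\cdots r_{q-1}$, where each $r_i\le M/2$ is a power of two, and all $r_i$ equal $1$ if $V\le M$.

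Lemma~\ref{l:extend} turns an $(iV',V')$-system into an $((i+1)rV',rV')$-system. Applying it with $m=M$ and $r=r_1,\dots,r_{q-1}$ in turn, we obtain a $(qV,V)$-system in $C_{V_0}\sq C_M^{q-1}$. Lemma~\ref{l:tori} completes the proof.
\end{proof}

\paragraph{Finding long cycles.}
A long cycle may have to contain nearly all vertices, so it must use nearly all rows. We spread a chain over the rows and absorb the unused vertical edges by detours. The next lemma is the main step.

\begin{lemma}\label{l:lift}
Let $M\ge4$, and let $G$ be a graph of even order with a chain $W_1,\dots,W_p$ whose junctions are $y_1,\dots,y_p=y_0$. Let $z_0z_1\dots z_{p+b}$ be a walk in $C_M^b$ with an even number of edges in each direction, and split $z_0,\dots,z_{p+b-1}$ into consecutive blocks $B_1,\dots,B_p$. Suppose that $i_1,\dots,i_b\in[p]$ are distinct and that, for each $j\in[b]$,
\begin{itemize}
\item $W_{i_j}$ is a Hamilton path of $G$, and
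\item $B_{i_j}$ consists of the two ends of an edge in direction $j$.
\end{itemize}
(All other blocks are then singletons.) Then $G\sq C_M^b$ contains a trail
\[T=\widehat W_1f_1\widehat W_2f_2\dots\widehat W_pf_p\]
from $(y_0,z_0)$ to $(y_0,z_{p+b})$ with the following properties.
\begin{enumerate}[\upshape(\alph*)]
\item\label{i:translates} The $M^b$ translates of $T$ decompose $G\sq C_M^b$.
\item\label{i:rows} Each $\widehat W_i$ is a path in the rows of $B_i$ that projects onto $W_i$, and $f_i$ is the copy in column $y_i$ of the edge by which the walk leaves $B_i$.
\item\label{i:hole} If $f_i$ has direction $j$, then $\widehat W_{i_j}$ has exactly one vertex in column $y_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Define $f_i$ as in~\ref{i:rows}. If $B_i$ is a singleton, let $\widehat W_i$ be the copy of $W_i$ in that row.

For $j\in[b]$, let $X_j$ be the set of junctions $y_i$ for which $f_i$ has direction $j$. Exactly one edge of the walk in direction $j$ lies inside a block, and the junctions are distinct, so $|X_j|$ is odd. To define $\widehat W_{i_j}$, start in the first row of $B_{i_j}$ and follow $W_{i_j}$. In every column outside $X_j$, including the first and the last, cross to the other row of the block before moving on. Each column is visited in a single stretch, so this is a path. The number of crossings is $|V(G)|-|X_j|$, which is odd, so the path ends in the second row of the block.

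The pieces therefore fit together, and~\ref{i:rows} and~\ref{i:hole} hold. Moreover, $T$ uses exactly one copy of each edge of $G$. In each column $x$ it uses exactly one edge in direction $j$: this is some $f_i$ if $x\in X_j$, and a crossing of $\widehat W_{i_j}$ otherwise. Thus $T$ contains exactly one edge from every orbit, which proves~\ref{i:translates}.
\end{proof}

We call the paths $\widehat W_{i_j}$ \emph{waves}. Away from the junctions, a wave is a copy of $W_{i_j}$ in which every other edge has been replaced by a detour of length three through the neighbouring row.

\begin{proof}[Proof of Theorem~\ref{thm:cycles} for long cycles]
By Lemma~\ref{l:tori}, it is enough to decompose $C_M^q$. The number of cycles needed is $N=M^q/V$, which is a power of two with $q+1\le N\le2^{q-1}$. Write
\[N=KM^{b-1},\qquad\text{where $b\ge1$ and $K$ is a power of two with $2\le K\le M$}.\]
Then $2^{2b-1}\le N\le2^{q-1}$. Since $q$ is odd, it follows that $a:=q-b$ is at least $b+1$. Let $G=C_M^a$, so that $C_M^q=G\sq C_M^b$ and $|V(G)|\ge M^b\ge N$.

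The graph $G$ is a subgraph of a hypercube and decomposes into $a\ge2$ Hamilton cycles. It therefore has a standard chain $R,P_1,\dots,P_a$. Cut $P_{b+1}$ at $N-q-1$ vertices outside $R$. This is possible because $|V(G)|-(a+1)\ge N-q-1$, and it gives a chain with $p=N-b$ paths.

Take the cycle from Lemma~\ref{l:base}, and put $\theta=Ke_b$. The walk $z_0\dots z_N$ satisfies $z_N=z_0+\theta$. As $K$ and $M$ are even, it has an even number of edges in each direction. Apply Lemma~\ref{l:lift} with
\[B_1=\{z_0\},\qquad i_j=j+1,\qquad B_{j+1}=\{z_{2j-1},z_{2j}\}\quad(j\in[b]).\]
Thus $R$ is placed in row $z_0$, and $P_1,\dots,P_b$ become waves. The resulting trail $T$ has length $e(C_M^q)/M^b=qM^a$.

The translates $T+i\theta$ with $0\le i<M/K$ join up into a closed trail $C$. By Lemma~\ref{l:base}\ref{i:period}, their blocks partition the vertex set of a Hamilton cycle of $C_M^b$. Hence the paths from which $C$ is built lie in pairwise disjoint sets of rows, and $C$ is a cycle. Its length is
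\[qM^a\cdot\frac MK=\frac{qM^q}{N}=\ell.\]
By Lemma~\ref{l:lift}\ref{i:translates}, the $N$ cycles
\begin{equation}\label{e:cycles}
C+z,\qquad z\in\Z_M^{b-1}\times\{0,\dots,K-1\},
\end{equation}
decompose $C_M^q$.
\end{proof}

\paragraph{Turning cycles into paths.}
It remains to open the cycles in~\eqref{e:cycles}. We do so by exchanging single edges between pairs of them.

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Recall that $q\ge3$, and let $N$ be the smallest power of two greater than $q$. Since $\ell=qV<2^d$, we have $2^d/V\ge N$, so $\ell$ divides $q2^d/N$. A path can be cut into shorter paths, so we may assume that $\ell=q2^d/N$. As $N\le2^{q-1}$, this length is in the range of long cycles. By Lemma~\ref{l:tori}, it suffices to turn the cycles~\eqref{e:cycles} into paths.

Let $u=(x_0,z_1)$ and $w=(x_{-1},z_1)$. By Lemma~\ref{l:base}\ref{i:start}, we have $z_0=z_1-e_1$ and $z_2=z_1+e_1$. The edge $f_1$ joins $u-e_1$ to $u$ and has direction $1$. By Lemma~\ref{l:lift}\ref{i:hole}, the wave along $P_1$ has no vertex other than $u$ in column $x_0$, so it starts with the edge $uw$. This wave is the only part of $C$ in row $z_2$, and hence $u+e_1\notin V(C)$. Also, the only part of $C$ in row $z_0$ is the copy of $R$. Since $x_{-1}\notin V(R)$, we get $w-e_1\notin V(C)$.

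It follows that
\begin{itemize}
\item $C$ contains the edge $uw$ and avoids the vertex $u+e_1$;
\item $C+e_1$ contains the edge $u(u+e_1)$ and avoids the vertex $w$.
\end{itemize}
Exchanging these two edges turns both cycles into paths of length $\ell$. The cycles in~\eqref{e:cycles} split into pairs $C+z$ and $C+z+e_1$, where the first coordinate of $z$ is even. Performing the translated exchange in every pair completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:mixed}}\label{s:mixed}

We construct an Euler tour of $Q^d$ that can be cut at the prescribed places. It is assembled from a bounded number of tours, each of which sweeps around a cycle in a fixed subcube.

\paragraph{Finding a sweeping tour.}
The following lemma provides the individual tours.

\begin{lemma}\label{l:sweep}
Let $M\ge32$ be a power of two. Let $G$ be an $n$-vertex subgraph of a hypercube which decomposes into $a\ge M$ Hamilton cycles, and let $x\in V(G)$. Then $G\sq C_M$ has an Euler tour, starting and ending at $(x,0)$, with the following properties.
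\begin{enumerate}[\upshape(\alph*)]
\item\label{i:head} Its first $n/2$ edges form a path in row $0$.
\item\label{i:window} Every subtrail of length at most $(M-30)n$ is a path. If the subtrail includes the last edge of the tour, then it meets row $0$ only in its last vertex.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $n$ is even and $n>2a$. Take a standard chain in $G$, and cut $P_1$ at $x$ if $x$ is not already a junction. One of the two paths meeting at $x$ has at least $n/2$ edges. After rotating the chain, and reversing it if necessary, we may assume that this path is $W_1$ and that it starts at $x$.

Choose two uncut paths $P_i$ other than $W_1$. The first will become a wave. Cut the second at between one and four vertices that are not junctions, so that the number $p$ of paths in the chain is $1$ modulo $4$. Let $y$ be one of these vertices, and let $W'$ and $W''$ be the paths ending and starting at $y$. Their union is a path.

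Apply Lemma~\ref{l:lift} with $b=1$ and $z_i=i$. The resulting trail $T$ runs from $(x,0)$ to $(x,p+1)$, and $p+1\equiv2\pmod4$. So the even translates of $T$ form one closed trail, and the odd translates form another.

Consider the vertex $(y,0)$. Some translate $T+g$ arrives there along a copy of $W'$ and leaves for row $1$. The translate $T+g-1$ arrives there from row $-1$ and leaves along a copy of $W''$. Exchanging the two continuations merges the two closed trails into an Euler tour. We start this tour with the copy of $W_1$ in row $0$, which gives~\ref{i:head}.

The tour is a sequence of paths, which we call \emph{segments}, separated by single upward edges. The segments are the translates of the paths $\widehat W_i$, with two exceptions: one segment is a copy of $W'\cup W''$, and one is the single vertex $(y,0)$. Going along the tour, give each wave the next two integers as its \emph{heights}, and give every other segment the next integer, starting from $0$. The final vertex of the tour receives a height of its own. Heights agree with rows modulo $M$, so a subtrail meeting at most $M$ heights is a path. If such a subtrail includes the last edge, then it meets row $0$ only in its last vertex.

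Call a height \emph{full} if its segment is a Hamilton path of a row. Each pass of the tour through the chain takes at least $a\ge M$ heights, and at most $11$ of them are not full. Indeed, there is one for $R$, two for the wave, at most seven for the parts of cut paths, and possibly one for the single vertex. Thus any $M-1$ consecutive heights include at least $M-23$ full ones. A subtrail that meets more than $M$ heights therefore contains at least $M-23$ full segments, each followed by a vertical edge. Its length is at least $(M-23)n$, which proves~\ref{i:window}.
\end{proof}

\paragraph{Joining the tours.}
Different tours sweep the rows in different orders. We choose their lengths so that a path passing from one tour to the next stops within the first row of the latter.

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Fix an even $k=2h$ such that $M=2^k\ge32/\eps$, and let $d$ be large. Write $Q^d=Q^{d-k}\sq Q^k$ and $n=2^{d-k}$, so that $Mn=2^d$. Every $\ell_i$ is then at most $(M-30)n$.

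For each multiple $j$ of $M+1$ with $0\le j\le d/2-M-1$, choose a partial sum of the list $\ell_1,\dots,\ell_s$ in the interval $[j2^d,(j+1)2^d)$. This is possible because every $\ell_i$ is less than $2^d$. Since $d$ is large, some $h$ of the chosen sums have their residues modulo $2^d$ in the same one of the $2M$ intervals $[in/2,(i+1)n/2)$.

Among these $h$ sums, take one with the smallest residue, and rotate the list cyclically so that it starts there. The new list has partial sums
\[c_i2^d+\rho_i\quad(i\in[h]),\qquad\text{with}\qquad c_1=\rho_1=0,\qquad 0\le\rho_i<n/2,\qquad c_{i+1}-c_i\ge M+1,\]
where the $c_i$ are integers and we set $c_{h+1}=d/2$.

Put $a_i=c_{i+1}-c_i-1$. Then $a_i\ge M$ and $\sum_ia_i=(d-k)/2$. We can therefore decompose $Q^{d-k}$ into spanning subgraphs $G_1,\dots,G_h$, where $G_i$ is a union of $a_i$ edge-disjoint Hamilton cycles. Decompose $Q^k$ into Hamilton cycles $D_1,\dots,D_h$, and identify each $D_i$ with $C_M$ so that the all-zero vertex corresponds to $0$. The graphs $G_i\sq D_i$ decompose $Q^d$, and the $i$-th has $(c_{i+1}-c_i)2^d$ edges.

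Fix $x\in V(Q^{d-k})$, and apply Lemma~\ref{l:sweep} to each $G_i\sq D_i$. All $h$ tours start and end at $(x,0)$, and they have the same row $0$. Concatenate them in order, and cut the resulting Euler tour into consecutive trails whose lengths are given by the rotated list.

A trail contained in one tour is a path by Lemma~\ref{l:sweep}\ref{i:window}. Any other trail passes from tour $i-1$ to tour $i$, for some $i\ge2$, at position $c_i2^d$. As there is a cut at position $c_i2^d+\rho_i$, the trail uses at most $\rho_i<n/2$ edges of tour $i$. These form a path in row $0$ starting at $(x,0)$, by Lemma~\ref{l:sweep}\ref{i:head}. The preceding part of the trail is shorter than tour $i-1$. By Lemma~\ref{l:sweep}\ref{i:window}, it is a path that meets row $0$ only in $(x,0)$. Hence this trail is a path as well, and the proof is complete.
\end{proof}

\end{document}
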